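\documentclass{amsart}

\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}

\begin{document}
\title[The Hardy--Stein identity and smoothness of mean values]{The Hardy--Stein identity and the optimal smoothness of mean values of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hardy--Stein identity for Dirichlet series for every $0<p<\infty$, assuming only that the averaged area integrals in it are bounded. The $p$th power mean was known to be continuously differentiable for $p\geq1$. We show that its H\"older--Zygmund smoothness is $1+p$, with a uniform bound on the unit ball of the Hardy space $\mathscr{H}^p$. An exact formula in terms of zeros shows that this exponent is optimal unless $p$ is an even integer. We also find the sharp growth condition under which the identity follows from finiteness of the mean values.
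\end{abstract}

\maketitle

\section{Introduction}
Write $\mathbb{C}_\kappa=\{s=\sigma+it\,:\,\sigma>\kappa\}$, and let $\mathscr{D}$ be the set of analytic functions $f\not\equiv0$ in $\mathbb{C}_0$ that agree with a convergent Dirichlet series
\[f(s)=\sum_{n=1}^\infty a_nn^{-s}\]
in some half-plane. No growth condition is imposed. For $0<p<\infty$, we set
\begin{align*}
M_p^p(f,\kappa,T)&=\frac1{2T}\int_{-T}^T|f(\kappa+it)|^p\,dt,\\
A_p(f,\kappa,T)&=\frac{p^2}{2T}\int_\kappa^\infty\int_{-T}^T|f(s)|^{p-2}|f'(s)|^2\,dtd\sigma,
\end{align*}
and we write $M_p(f,\kappa)=\lim_{T\to\infty}M_p(f,\kappa,T)$ if this limit exists and is finite. The \emph{Hardy--Stein identity} is the formula
\begin{equation}\label{eq:HS}
\frac{\partial}{\partial\kappa}M_p^p(f,\kappa)=-\lim_{T\to\infty}A_p(f,\kappa,T).
\end{equation}

Brevig, Kouroupis, and Perfekt \cite[Theorem~1.1]{BKP} proved that $M_p^p(f,\cdot)$ is continuously differentiable and satisfies \eqref{eq:HS} when $1\leq p<\infty$ and $f$ is in $\mathscr{H}^\infty$, that is, when $f$ is bounded in $\mathbb{C}_0$. In the same range of $p$, Andersson \cite[Section~5]{And} recently replaced boundedness of $f$ by uniform boundedness of the means $M_p(f,\sigma,T)$. By comparison, the identity of Hardy \cite{Hardy} and P.~Stein \cite{Stein} in the unit disc holds for every analytic function and every $p>0$. Our first result covers every $p>0$ and gives a necessary and sufficient condition on $f$.

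\begin{theorem}[Hardy--Stein identity]\label{thm:HS}
Fix $0<p<\infty$. The following are equivalent for $f$ in $\mathscr{D}$.
\begin{enumerate}
\item[(a)] $\limsup_{T\to\infty}A_p(f,\kappa,T)<\infty$ for every $\kappa>0$.
\item[(b)] $\sup_{\sigma\geq\kappa}\sup_{T\geq1}M_p(f,\sigma,T)<\infty$ for every $\kappa>0$.
\item[(c)] The mean $M_p^p(f,\cdot)$ exists and is continuously differentiable on $(0,\infty)$, and \eqref{eq:HS} holds with uniform convergence on $[\kappa_0,\infty)$ for every $\kappa_0>0$.
\end{enumerate}
\end{theorem}

For $p\geq1$, the implication from (b) to (c) is Andersson's result. For $p<1$, the gradient of $|f|^p$ is unbounded near simple zeros, and the identity appears to be new even for $\mathscr{H}^\infty$. The implication from (a) to (c) says that \eqref{eq:HS} needs no hypothesis beyond the finiteness of its right-hand side.

It is in fact enough to control the area integral along one sequence of heights. Let $\mathscr{H}^p$ be the completion of the Dirichlet polynomials $P$ in the (quasi-)norm $\|P\|_{\mathscr{H}^p}=M_p(P,0)$. We put $H_\kappa f(s)=f(s+\kappa)$ and
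\[\Phi_f(\kappa)=\|H_\kappa f\|_{\mathscr{H}^p}^p.\]

\begin{theorem}\label{thm:liminf}
Fix $0<p<\infty$ and $\kappa_0>0$. If $f$ is in $\mathscr{D}$ and $A_p(f,\kappa_0,T)$ does not tend to infinity with $T$, then $H_\kappa f$ is in $\mathscr{H}^p$ and
\[\Phi_f'(\kappa)=-\liminf_{T\to\infty}A_p(f,\kappa,T)\]
for every $\kappa>\kappa_0$.
\end{theorem}

We next ask how much more than one continuous derivative the mean has.

\begin{theorem}\label{thm:higher}
Fix $0<p<\infty$ and let $f$ satisfy the conditions of Theorem~\ref{thm:HS}. Then $M_p^p(f,\cdot)=\Phi_f$, this function has $\lceil p\rceil$ continuous derivatives on $(0,\infty)$, and
\[\frac{\partial^k}{\partial\kappa^k}M_p^p(f,\kappa)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\frac{\partial^k}{\partial\kappa^k}|f(\kappa+it)|^p\,dt,\qquad 0\leq k\leq\lceil p\rceil.\]
If $p>1$, then also
\[\frac{\partial^2}{\partial\kappa^2}M_p^p(f,\kappa)=\lim_{T\to\infty}\frac{p^2}{2T}\int_{-T}^T|f(\kappa+it)|^{p-2}|f'(\kappa+it)|^2\,dt.\]
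All these limits are uniform on $[\kappa_0,\infty)$ for every $\kappa_0>0$.
\end{theorem}

The exact order of smoothness is measured by the differences
\[\delta_h^m\Phi(\sigma)=\sum_{j=0}^m(-1)^{m-j}\binom mj\Phi(\sigma+jh).\]
Let $\mathbb{T}^\infty$ be the group of completely multiplicative unimodular functions $\chi$, with Haar probability measure $m_\infty$. If $f$ is in $\mathscr{H}^p$, then almost every \emph{vertical limit function} $f_\chi(s)=\sum_{n\geq1}a_n\chi(n)n^{-s}$ extends analytically to $\mathbb{C}_0$ (see Lemma~\ref{lem:vertical}). For $f\not\equiv0$, we can therefore define a weighted density of zeros on a vertical line by
\[Z_p(f,\sigma)=\int_{\mathbb{T}^\infty}\sum_{\substack{0\leq t<1\\ f_\chi(\sigma+it)=0}}|f_\chi'(\sigma+it)|^p\,dm_\infty(\chi).\]

\begin{theorem}[Optimal smoothness]\label{thm:smooth}
Fix $0<p<\infty$ and an integer $m>1+p$. There is a constant $C=C(p,m)$ such that
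\begin{equation}\label{eq:zygmund}
|\delta_h^m\Phi_f(\sigma)|\leq C\left(\frac h\sigma\right)^{1+p}\|f\|_{\mathscr{H}^p}^p
\end{equation}
for every $f\not\equiv0$ in $\mathscr{H}^p$ and all $\sigma,h>0$. Moreover,
\begin{equation}\label{eq:singular}
\lim_{h\to0^+}\frac{\delta_h^m\Phi_f(\sigma)}{h^{1+p}}=c_{p,m}Z_p(f,\sigma)
\end{equation}
for every $\sigma>0$, where
\begin{equation}\label{eq:cpm}
c_{p,m}=\frac{2^{p+2}\pi}{\Gamma(-p/2)^2}\int_0^\infty\frac{(e^{-x}-1)^m}{x^{p+2}}\,dx.
\end{equation}
\end{theorem}

Applied to horizontal translations, \eqref{eq:zygmund} shows that every mean in Theorem~\ref{thm:HS} is locally in the H\"older--Zygmund class of order $1+p$. The constant $c_{p,m}$ vanishes only when $p$ is an even integer, and in that case $\Phi_f$ is real analytic by Parseval's identity for $f^{p/2}$. For all other $p$, the limit \eqref{eq:singular} is nonzero exactly on those lines where $f_\chi$ has a simple zero with positive probability. The function $1-2^{1-s}$ thus shows that neither the exponent $1+p$ nor the number $\lceil p\rceil$ can be increased, even in $\mathscr{H}^\infty$. In particular, the mean is always twice continuously differentiable if and only if $p>1$.

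These theorems rest on one local estimate. The proof in \cite{BKP} uses almost periodicity to bound the number of zeros in a box. No such bound is available here, but an analytic function with many zeros in a box is exponentially small there, relative to its size on a larger box. This yields bounds for the derivatives of $|f|^p$ that are linear in the local maximum of $|f|^p$ and do not involve the number of zeros. Such bounds can be averaged over $t$ or over $\chi$.

The following consequence extends the main result of Andersson \cite[Theorem~1.1]{And} from $p\geq1$ to $p>0$. A version that holds up to constants and on average over $\chi$ goes back to Bayart, Queff\'elec, and Seip \cite[Theorem~5.1]{BQS}.

\begin{corollary}[Littlewood--Paley formula]\label{cor:LP}
Fix $0<p<\infty$ and let $f\not\equiv0$ be in $\mathscr{H}^p$. For almost every $\chi$, the function $f_\chi$ satisfies the conditions of Theorem~\ref{thm:HS} and
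\[\|f\|_{\mathscr{H}^p}^p=|a_1|^p+\lim_{T\to\infty}\frac{p^2}{2T}\int_0^\infty\int_{-T}^T|f_\chi(s)|^{p-2}|f_\chi'(s)|^2\,\sigma\,dtd\sigma.\]
\end{corollary}

Our remaining results concern the hypotheses. In Theorem~\ref{thm:liminf}, the lower limit cannot be replaced by a limit, and the endpoint $\kappa=\kappa_0$ cannot be included.

\begin{theorem}\label{thm:examples}
Fix $0<p<\infty$.
\begin{enumerate}
\item[(a)] There is $f$ in $\mathscr{D}$ such that for all sufficiently small $\kappa>0$,
\[\liminf_{T\to\infty}A_p(f,\kappa,T)<\limsup_{T\to\infty}A_p(f,\kappa,T)=\infty.\]
\item[(b)] There are $f$ in $\mathscr{D}$ and $\kappa_0>0$ such that
\[-\lim_{\kappa\to\kappa_0^+}\Phi_f'(\kappa)<\liminf_{T\to\infty}A_p(f,\kappa_0,T)\leq\limsup_{T\to\infty}A_p(f,\kappa_0,T)<\infty.\]
\end{enumerate}
\end{theorem}

Finally, the two sides of \eqref{eq:HS} do not play symmetric roles. Finiteness of the means on every line implies the identity only under a growth condition.

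\begin{theorem}\label{thm:growth}
Fix $0<p<\infty$.
\begin{enumerate}
\item[(a)] Suppose that $f$ in $\mathscr{D}$ satisfies $\limsup_{T\to\infty}M_p(f,\sigma,T)<\infty$ for every $\sigma>0$, and that $\log^+\log^+|f(s)|=O(1+|t|)$ in $\mathbb{C}_\kappa$ for every $\kappa>0$. Then $f$ satisfies the conditions of Theorem~\ref{thm:HS}.
\item[(b)] Let $\omega\colon[0,\infty)\to[1,\infty)$ increase to infinity. There is $f$ in $\mathscr{D}$ with
\[\log^+\log^+|f(s)|=O\big((1+|t|)\,\omega(|t|)\big)\]
in $\mathbb{C}_0$ such that $M_p^p(f,\sigma)$ exists and equals $\Phi_f(\sigma)$ for every $\sigma>0$, while $A_p(f,\kappa,T)\to\infty$ as $T\to\infty$ for all sufficiently small $\kappa>0$.
\end{enumerate}
\end{theorem}

Part (a) combines Theorem~\ref{thm:HS} with a classical Phragm\'en--Lindel\"of argument for mean values, see Hardy, Ingham, and P\'olya \cite{HIP} and the final remark of \cite[Section~2]{BK1}. Part (b) shows that its growth condition is optimal for Dirichlet series. Examples of a different kind, in which the mean value formula itself fails, were recently given by Brevig and Kouroupis \cite{BK2}.

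\subsection*{Organization}
Section~\ref{sec:local} contains the local estimates. Theorems~\ref{thm:HS}, \ref{thm:liminf}, and \ref{thm:higher} are proved in Section~\ref{sec:HS}. In Section~\ref{sec:smooth} we average over $\mathbb{T}^\infty$ to obtain Theorem~\ref{thm:smooth} and Corollary~\ref{cor:LP}. The examples are constructed in Section~\ref{sec:examples}.

\section{Local estimates near the zeros}\label{sec:local}
The exponent $0<p<\infty$ is fixed from now on. We let $D(w,r)$ be the closed disc with center $w$ and radius $r$, and we write $\|g\|_K=\max_K|g|$. The symbol $\partial^k$ stands for any partial derivative of order $k$ in $\sigma$ and $t$. In this section, the constants $C$ depend only on $p$ and on the order of the derivative or difference in question.

The use of Jensen's formula to control zeros beyond the half-plane of almost periodicity goes back at least to Borchsenius and Jessen \cite{BJ}, whose method is also used in \cite{And}. We need it in the following form.

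\begin{lemma}\label{lem:pointwise}
Let $g\not\equiv0$ be analytic on $D(0,12)$ with $|g|\leq1$. Set $a=\|g\|_{D(0,4)}$, let $\rho_1,\ldots,\rho_n$ be the zeros of $g$ in $D(0,3)$, and put
\[d(s)=\min(1,|s-\rho_1|,\ldots,|s-\rho_n|).\]
Then
\begin{equation}\label{eq:count}
a^p(1+n)\leq C,
\end{equation}
and if $k\geq0$, $|s|\leq2$, and $g(s)\neq0$, then
\begin{equation}\label{eq:pointwise}
\big|\partial^k|g(s)|^p\big|\leq Ca^pd(s)^{p-k}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $w$ in $D(0,4)$ with $|g(w)|=a$. The points $\rho_j$ lie in $D(w,7)$, so Jensen's formula in $D(w,8)$ gives $a\leq(7/8)^n$. This proves \eqref{eq:count}.

Cauchy's estimate gives $|g'|\leq a$ on $D(0,3)$. In the disc $|z-s|<d(s)$, the function $g$ has no zeros and satisfies $|g|\leq2a\,d(s)$. The latter is trivial if $d(s)=1$, and otherwise follows by integrating $g'$ from the zero nearest to $s$. A branch $G$ of $g^{p/2}$ in this disc therefore satisfies
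\[|G^{(j)}(s)|\leq j!\,(2a\,d(s))^{p/2}d(s)^{-j}.\]
We get \eqref{eq:pointwise} by applying Leibniz's rule to $|g|^p=G\overline G$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $g\not\equiv0$ be analytic on $D(0,12)$. Set $u=|g|^p$ and $B=\|g\|_{D(0,12)}^p$.
\begin{enumerate}
\item[(a)] If $0\leq k\leq\lceil p\rceil$, then there is a H\"older exponent $\alpha=\alpha(p,k)>0$ such that
\[\int_{-1}^1\|\partial^ku(\cdot+it)\|_{C^\alpha[-1,1]}\,dt\leq CB.\]
The same holds with the roles of $\sigma$ and $t$ exchanged.
\item[(b)] We have $\int_{-1}^1\int_{-1}^1|\partial^2u|\,dtd\sigma\leq CB$.
\item[(c)] If $m>1+p$ and $0<h\leq1/m$, then with differences taken in $\sigma$,
\[\int_{-1}^1|\delta_h^mu(it)|\,dt\leq CBh^{1+p}.\]
\item[(d)] If $m>1+p$, then there is a number $c_{p,m}$, independent of $g$, such that
\[\lim_{h\to0^+}\frac1{h^{1+p}}\int_{-1}^1\delta_h^mu(it)\,dt=c_{p,m}\sum_{\substack{|\tau|<1\\ g(i\tau)=0}}|g'(i\tau)|^p\]
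whenever $g(\pm i)\neq0$. The sum is at most $CB$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $B=1$ and use the notation of Lemma~\ref{lem:pointwise}.

For (a), set $b=\max(k-p,0)<1$ and $\alpha=(1-b)/2$. Let $\eta(t)$ be the minimum of $1$ and the numbers $|t-\mim\rho_j|$, so that $\eta(t)\leq d(\sigma+it)\leq1$. If $\eta(t)>0$, then \eqref{eq:pointwise} gives
\[|\partial^ku|\leq Ca^p\eta(t)^{-b}\qquad\text{and}\qquad|\partial^{k+1}u|\leq Ca^p\eta(t)^{-b-1}\]
on the segment $[-1,1]+it$. The H\"older norm is therefore at most $Ca^p\eta(t)^{-b-\alpha}$. Since $b+\alpha<1$, its integral is at most $Ca^p(1+n)$, which is bounded by \eqref{eq:count}. To exchange $\sigma$ and $t$, we consider $g(is)$.

Part (b) follows in the same way, since the integral of $d^{p-2}$ over the square is at most $C(1+n)$.

For (c), we claim that if $|t|\leq1$, then
\begin{equation}\label{eq:difference}
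|\delta_h^mu(it)|\leq Ca^ph^m\big(h+d(it)\big)^{p-m}.
\end{equation}
If $d(it)\leq2mh$, then $d\leq3mh$ on the segment $[it,it+mh]$, and each term of the difference is at most $Ca^ph^p$ by \eqref{eq:pointwise} with $k=0$. If $d(it)>2mh$, then $d\geq d(it)/2$ on this segment. We then bound the difference by $h^m$ times the maximum of $|\partial_\sigma^mu|$ and use \eqref{eq:pointwise} with $k=m$. This proves \eqref{eq:difference}. Since $p-m<-1$, we get
\[\int_{-1}^1|\delta_h^mu(it)|\,dt\leq Ca^ph^m\left(2+n\int_{-\infty}^\infty(h+|t|)^{p-m}\,dt\right)\leq Ca^p(1+n)h^{1+p}.\]
Now (c) follows from \eqref{eq:count}.

For (d), we surround the ordinate $\tau$ of each zero on $(-i,i)$ by a small interval on which $d(it)=|t-\tau|$. By \eqref{eq:difference}, the rest of $[-1,1]$ contributes $O(h^m)=o(h^{1+p})$ to the integral. In the interval around $\tau$ we substitute $t=\tau+hx$. We have
\[h^{-p}\,\delta_h^mu(i\tau+ihx)\longrightarrow|g'(i\tau)|^p\sum_{j=0}^m(-1)^{m-j}\binom mj|j+ix|^p\]
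as $h\to0^+$, and \eqref{eq:difference} provides the integrable majorant $C(1+|x|)^{p-m}$. The formula follows, with $c_{p,m}$ equal to the integral over $\mathbb{R}$ of the last sum. Finally, the sum in (d) is at most $na^p\leq C$, since $|g'|\leq a$ on $D(0,3)$.
\end{proof}

\section{The Hardy--Stein identity}\label{sec:HS}
Let $f$ be in $\mathscr{D}$ and set $u=|f|^p$. Fix $\gamma>1$ so large that, for $\sigma\geq\gamma-1$, the Dirichlet series converges absolutely and its first nonzero term has modulus at least twice the sum of the moduli of the others. A branch of $f^{p/2}$ is then analytic in $\mathbb{C}_{\gamma-1}$, and it tends to a constant exponentially fast as $\sigma\to\infty$, uniformly in $t$. By Cauchy's estimates, there is $c>0$ such that
\begin{equation}\label{eq:decay}
|\partial^ku(s)|\leq C_ke^{-c\sigma},\qquad\sigma\geq\gamma,\quad k\geq1.
\end{equation}

Lemma~\ref{lem:local}~(a), rescaled to small squares, shows that $M_p^p(f,\cdot,T)$ has $\lceil p\rceil$ continuous derivatives and that they can be computed under the integral sign. By Lemma~\ref{lem:local}~(b), the second derivatives of $u$ are locally integrable. Green's formula is therefore valid for $u$ on any rectangle $[\kappa,\lambda]\times[-T,T]$ in $\mathbb{C}_0$. Indeed, we can use Fubini's theorem and integrate $\partial_\sigma^2u$ and $\partial_t^2u$ along horizontal and vertical segments, all but finitely many of which are free of zeros. Since $\Delta u=p^2|f|^{p-2}|f'|^2$, letting $\lambda\to\infty$ and using \eqref{eq:decay} gives
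\begin{equation}\label{eq:green}
\frac{\partial}{\partial\kappa}M_p^p(f,\kappa,T)+A_p(f,\kappa,T)=\frac1{2T}\int_\kappa^\infty\big(\partial_tu(\sigma+iT)-\partial_tu(\sigma-iT)\big)\,d\sigma.
\end{equation}

We will pass to the limit in \eqref{eq:green} along suitable sequences. In what follows, a sequence $(T_j)$ always satisfies $1\leq T_j\to\infty$. Write $V_\tau g(s)=g(s+i\tau)$. We call $(T_j)$ \emph{admissible} for an analytic function $g$ in $\mathbb{C}_0$ if
\[\sup_j\frac1{2T_j}\int_{-T_j}^{T_j}\|V_\tau g\|_K^p\,d\tau<\infty\]
for every compact subset $K$ of $\mathbb{C}_0$.

\begin{lemma}\label{lem:admissible}
Let $g$ be analytic in $\mathbb{C}_0$ and let $f$ be in $\mathscr{D}$.
\begin{enumerate}
\item[(a)] Every sequence is admissible for $g$ if and only if $M_p(g,\sigma,T)$ is bounded for $\sigma$ in $I$ and $T\geq1$, for each compact interval $I$ in $(0,\infty)$.
\item[(b)] If $4\leq S_j\to\infty$ and $\sup_jA_p(f,\kappa,S_j)<\infty$ for every $\kappa>0$, then the sequence $T_j=S_j-\sqrt{S_j}$ is admissible for $f$.
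\end{enumerate}
\end{lemma}

\begin{proof}
The necessity in (a) follows by taking $K=I$. Conversely, if $K$ lies in the interior of $I\times[-R,R]$, then subharmonicity gives
\[\|V_\tau g\|_K^p\leq C\int_I\int_{\tau-R}^{\tau+R}|g(s)|^p\,dtd\sigma,\]
and it remains to integrate over $|\tau|\leq T_j$.

For (b), choose real numbers $w\geq\gamma+1$ and $1<R<w$ such that $K$ lies in the interior of $D(w,R)$. Let $\mu_\tau(r)$ be the average of $|f|^p$ over the circle $|s-w-i\tau|=r$. The Hardy--Stein identity for a disc, which holds for all $p>0$ (see \cite{Stein} or \cite[Chapter~3]{Hayman}), states that
\[r\mu_\tau'(r)=\frac{p^2}{2\pi}\iint_{D(w+i\tau,r)}|f|^{p-2}|f'|^2\,dtd\sigma.\]
Now $\mu_\tau(1)$ is bounded in $\tau$, and $\|V_\tau f\|_K^p\leq C\mu_\tau(R)$ by subharmonicity. Integrating over $1\leq r\leq R$, we find that
\[\|V_\tau f\|_K^p\leq C+C\iint_{D(w+i\tau,R)}|f|^{p-2}|f'|^2\,dtd\sigma.\]
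If $j$ is so large that $T_j+R\leq S_j$, then the integral of the right-hand side over $|\tau|\leq T_j$ is at most $CT_j+CS_jA_p(f,w-R,S_j)=O(T_j)$.
\end{proof}

We next need the means to converge along admissible sequences. Under a uniform bound on the means, convergence was proved by Carlson \cite{Carlson} for $p=2$ and by Brevig and Kouroupis \cite{BK1} for $p\geq1$, using Riesz means. Those arguments involve $f$ on entire vertical lines, whereas we have no information far above the height $T_j$. We use instead the Taylor polynomials
\[\Pi_Ng(s)=\sum_{k=0}^{N-1}\frac{(-\gamma)^k}{k!}g^{(k)}(s+\gamma).\]
Let $K$ be a compact subset of $\mathbb{C}_\kappa$ for some $\kappa>0$. The union $K'$ of the discs $D(s+\gamma,\gamma+\kappa)$ for $s$ in $K$ is a compact subset of $\mathbb{C}_0$. With $q=\gamma/(\gamma+\kappa)<1$, Cauchy's estimates give
\begin{equation}\label{eq:taylor}
\|V_\tau(g-\Pi_Ng)\|_K\leq\frac{q^N}{1-q}\|V_\tau g\|_{K'}
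\end{equation}
for every analytic function $g$ in $\mathbb{C}_0$ and every real $\tau$. Moreover,
\[\Pi_Nf(s)=\sum_{n=1}^\infty a_n\left(n^{-\gamma}\sum_{k=0}^{N-1}\frac{(\gamma\log n)^k}{k!}\right)n^{-s}\]
converges absolutely for $\sigma\geq0$, and its $n$th coefficient tends to $a_n$ as $N\to\infty$.

We recall that for every $p>0$, the space $\mathscr{H}^p$ can be identified with a space of Dirichlet series converging in $\mathbb{C}_{1/2}$, where they satisfy $|f(s)|^p\leq\zeta(2\sigma)\|f\|_{\mathscr{H}^p}^p$ (see \cite{CG,Bayart,BBSS}). In particular, the coefficients are continuous functionals on $\mathscr{H}^p$.

\begin{lemma}\label{lem:means}
Let $f$ be in $\mathscr{D}$ and let $\sigma>0$. If
\begin{equation}\label{eq:approx}
\lim_{N\to\infty}\limsup_{j\to\infty}M_p(f-\Pi_Nf,\sigma,T_j)=0,
\end{equation}
then $H_\sigma f$ is in $\mathscr{H}^p$ and $M_p^p(f,\sigma,T_j)\to\Phi_f(\sigma)$. If $(T_j)$ is admissible for $f$, then \eqref{eq:approx} holds, and for every compact subset $K$ of $\mathbb{C}_0$ we have
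\begin{equation}\label{eq:edge}
\|V_{\pm T_j}f\|_K^p=o(T_j).
\end{equation}
\end{lemma}

\begin{proof}
Set $r=\min(p,1)$, so that $M_p^r$ is subadditive, and let $\varepsilon_N$ be the $r$th power of the upper limit in \eqref{eq:approx}. The series $F_N=H_\sigma\Pi_Nf$ is a uniform limit of Dirichlet polynomials on the imaginary axis, so its norm is its mean value there. The same holds for $F_N-F_{N'}$. Hence
\[\|F_N-F_{N'}\|_{\mathscr{H}^p}^r\leq\varepsilon_N+\varepsilon_{N'}\qquad\text{and}\qquad\limsup_{j\to\infty}\big|M_p^r(f,\sigma,T_j)-\|F_N\|_{\mathscr{H}^p}^r\big|\leq\varepsilon_N.\]
Thus $(F_N)$ converges in $\mathscr{H}^p$. Its limit has the coefficients of $H_\sigma f$, and the first assertion follows.

Suppose that $(T_j)$ is admissible. Then \eqref{eq:approx} follows from \eqref{eq:taylor} with $K=\{\sigma\}$. For general $K$, set $K''=K'+[-i,i]$. We have $\|V_{\pm T_j}f\|_{K'}\leq\|V_\tau f\|_{K''}$ when $|\tau\mp T_j|\leq1$, so admissibility gives $\|V_{\pm T_j}f\|_{K'}^p=O(T_j)$. Since $\Pi_Nf$ is bounded in $\mathbb{C}_0$, we infer from \eqref{eq:taylor} that
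\[\limsup_{j\to\infty}T_j^{-1/p}\|V_{\pm T_j}f\|_K\leq Cq^N\]
with $C$ independent of $N$. This proves \eqref{eq:edge}.
\end{proof}

\begin{theorem}\label{thm:sequence}
Suppose that $(T_j)$ is admissible for $f$ in $\mathscr{D}$. Then $\Phi_f$ has $\lceil p\rceil$ continuous derivatives on $(0,\infty)$, and
\begin{gather}
\frac{\partial^k}{\partial\kappa^k}M_p^p(f,\kappa,T_j)\to\Phi_f^{(k)}(\kappa),\qquad0\leq k\leq\lceil p\rceil,\label{eq:seq1}\\
A_p(f,\kappa,T_j)\to-\Phi_f'(\kappa).\label{eq:seq2}
\end{gather}
If $p>1$, then also
\begin{equation}\label{eq:seq3}
\frac{p^2}{2T_j}\int_{-T_j}^{T_j}|f(\kappa+it)|^{p-2}|f'(\kappa+it)|^2\,dt\to\Phi_f''(\kappa).
\end{equation}
The convergence is uniform on $[\kappa_0,\infty)$ for every $\kappa_0>0$.
\end{theorem}

\begin{proof}
Fix $\sigma_0>0$ and set
\begin{equation}\label{eq:scale}
r=\sigma_0/24,\qquad I=[\sigma_0-r,\sigma_0+r],\qquad K=D(\sigma_0,\sigma_0/2).
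\end{equation}
For $0\leq k\leq\lceil p\rceil$, let $W(t)$ be the norm of $\partial_\sigma^ku(\cdot+it)$ in $C^\alpha(I)$. Applying Lemma~\ref{lem:local}~(a) to $g(z)=f(\sigma_0+i\tau+rz)$, we get
\[\int_{\tau-r}^{\tau+r}W(t)\,dt\leq C\|V_\tau f\|_K^p\]
with $C$ independent of $\tau$. If $T_j\geq r$, then integration over $|\tau|\leq T_j$ gives
\[r\int_{-T_j}^{T_j}W(t)\,dt\leq C\int_{-T_j}^{T_j}\|V_\tau f\|_K^p\,d\tau=O(T_j).\]
The functions $M_p^p(f,\cdot,T_j)$ and their first $\lceil p\rceil$ derivatives are therefore uniformly bounded and equicontinuous on $I$. The functions converge pointwise to $\Phi_f$ by Lemma~\ref{lem:means}. The Arzel\`a--Ascoli theorem now shows that $\Phi_f$ has $\lceil p\rceil$ continuous derivatives and that \eqref{eq:seq1} holds locally uniformly. The convergence is uniform on $[\kappa_0,\infty)$ by \eqref{eq:decay} and the fact that $u(s)\to|a_1|^p$ uniformly as $\sigma\to\infty$.

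The second assertion of Lemma~\ref{lem:local}~(a) gives, for every real $\tau$,
\begin{equation}\label{eq:horizontal}
\int_I|\partial_tu(\sigma+i\tau)|\,d\sigma\leq C(p)\|V_\tau f\|_K^p.
\end{equation}
We cover $[\kappa_0,\gamma]$ by finitely many intervals $I$ and use \eqref{eq:decay} and \eqref{eq:edge} to see that
\[\int_{\kappa_0}^\infty|\partial_tu(\sigma\pm iT_j)|\,d\sigma=o(T_j).\]
Hence \eqref{eq:seq2} follows from \eqref{eq:green} and the case $k=1$ of \eqref{eq:seq1}.

Suppose that $p>1$. On every vertical line, $\partial_tu$ is continuous and is smooth outside a discrete set, and $\partial_t^2u$ is locally integrable by Lemma~\ref{lem:local}~(a). The left-hand side of \eqref{eq:seq3} therefore equals
\[\frac{\partial^2}{\partial\kappa^2}M_p^p(f,\kappa,T_j)+\frac{\partial_tu(\kappa+iT_j)-\partial_tu(\kappa-iT_j)}{2T_j}.\]
Since $|\partial_tu|\leq p|f|^{p-1}|f'|$, the last term tends to $0$ uniformly for $\kappa\geq\kappa_0$, by \eqref{eq:edge}, Cauchy's estimate, and \eqref{eq:decay}.
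\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HS} and Theorem~\ref{thm:higher}]
Since $f$ is bounded in $\mathbb{C}_\gamma$, Lemma~\ref{lem:admissible}~(a) shows that condition (b) holds if and only if every sequence is admissible. Every $T\geq2$ is of the form $S-\sqrt S$ with $S\geq4$, so (a) implies (b) by Lemma~\ref{lem:admissible}~(b). If (b) holds, then Theorem~\ref{thm:sequence} applies to every sequence. This gives (c) and Theorem~\ref{thm:higher}. It is clear that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liminf}]
The function $L(\kappa)=\liminf_{T\to\infty}A_p(f,\kappa,T)$ is non-increasing, and hence finite for $\kappa\geq\kappa_0$. Fix such a $\kappa$ and choose $4\leq S_j\to\infty$ with $A_p(f,\kappa,S_j)\to L(\kappa)$. By Lemma~\ref{lem:admissible}~(b), the sequence $T_j=S_j-\sqrt{S_j}$ is admissible for $H_\kappa f$. Thus $H_\lambda f$ is in $\mathscr{H}^p$ for $\lambda>\kappa$, and $\Phi_f$ is continuously differentiable on $(\kappa,\infty)$. Since $T_j\leq S_j$ and $T_j/S_j\to1$, Theorem~\ref{thm:sequence} also gives
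\[L(\lambda)\leq\lim_{j\to\infty}A_p(f,\lambda,T_j)=-\Phi_f'(\lambda)\leq L(\kappa).\]
Taking $\kappa=\kappa_0$, we get $L\leq-\Phi_f'$ on $(\kappa_0,\infty)$. Taking $\kappa>\kappa_0$ and letting $\lambda\to\kappa^+$, we get the reverse inequality.
\end{proof}

\section{Optimal smoothness and the Littlewood--Paley formula}\label{sec:smooth}
Let $\mathfrak{p}^{-i\tau}$ denote the character $n\mapsto n^{-i\tau}$. The Kronecker flow $\chi\mapsto\chi\mathfrak{p}^{-i\tau}$ is ergodic, so if $F\geq0$ is measurable on $\mathbb{T}^\infty$, then
\begin{equation}\label{eq:ergodic}
\lim_{T\to\infty}\frac1{2T}\int_{-T}^TF(\chi\mathfrak{p}^{-i\tau})\,d\tau=\int_{\mathbb{T}^\infty}F\,dm_\infty
\end{equation}
for almost every $\chi$. If $F$ is continuous, then this holds for every $\chi$ (see \cite[Chapter~2]{QQ}). In particular, $f\mapsto f_\chi$ is an isometry of $\mathscr{H}^p$. The next lemma is standard, at least for $p\geq1$ (see \cite{Bayart,BK1}). We include a proof for all $p$.

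\begin{lemma}\label{lem:vertical}
Let $f\not\equiv0$ be in $\mathscr{H}^p$. For almost every $\chi$, the series $f_\chi$ extends to an element of $\mathscr{D}$ satisfying the conditions of Theorem~\ref{thm:HS}. If $s$ is in $\mathbb{C}_0$, then
\begin{gather}
\int_{\mathbb{T}^\infty}|f_\chi(s)|^p\,dm_\infty(\chi)=\Phi_f(\sigma)\leq\|f\|_{\mathscr{H}^p}^p,\label{eq:chimean}\\
\int_{\mathbb{T}^\infty}\|f_\chi\|_{D(s,\sigma/2)}^p\,dm_\infty(\chi)\leq4\|f\|_{\mathscr{H}^p}^p.\label{eq:chimax}
\end{gather}
Moreover, $\Phi_f(\sigma)\to\|f\|_{\mathscr{H}^p}^p$ as $\sigma\to0^+$.
\end{lemma}

\begin{proof}
For a Dirichlet polynomial, the equality in \eqref{eq:chimean} follows from \eqref{eq:ergodic}, and the inequality holds since $\Phi_f'\leq0$ by \eqref{eq:HS}. We then get \eqref{eq:chimax} because, by subharmonicity, its integrand is at most $4$ times the average of $|f_\chi|^p$ over $D(s,\sigma)$. By density, $H_\sigma$ is a contraction on $\mathscr{H}^p$ and $H_\sigma f\to f$ as $\sigma\to0^+$.

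For general $f$, choose Dirichlet polynomials $P_j$ with $\|f-P_j\|_{\mathscr{H}^p}\leq2^{-j}$. We apply \eqref{eq:chimax} to $P_{j+1}-P_j$ on countably many discs whose interiors cover $\mathbb{C}_0$. It follows that $(P_j)_\chi$ converges locally uniformly in $\mathbb{C}_0$ for almost every $\chi$. The limit agrees with $f_\chi$ in $\mathbb{C}_{1/2}$, and \eqref{eq:chimean} and \eqref{eq:chimax} pass to the limit. The set of such $\chi$ is invariant under the flow, and $f_{\chi\mathfrak{p}^{-i\tau}}=V_\tau f_\chi$.

Finally, we apply \eqref{eq:ergodic} to the integrable functions $\chi\mapsto\|f_\chi\|_K^p$, where $K$ runs through a countable compact exhaustion of $\mathbb{C}_0$. This shows that for almost every $\chi$, every sequence is admissible for $f_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix $\sigma>0$, and set $r=\sigma/24$ and $g_\chi(z)=f_\chi(\sigma+rz)$. If $h>r/m$, then \eqref{eq:zygmund} follows from the inequality in \eqref{eq:chimean}. If $h\leq r/m$, then the equality in \eqref{eq:chimean} gives
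\[\delta_h^m\Phi_f(\sigma)=\frac12\int_{\mathbb{T}^\infty}\int_{-1}^1\delta_{h/r}^m|g_\chi|^p(it)\,dt\,dm_\infty(\chi).\]
By Lemma~\ref{lem:local}~(c), the inner integral is bounded in modulus by
\[C(h/r)^{1+p}\|f_\chi\|_{D(\sigma,\sigma/2)}^p.\]
In view of \eqref{eq:chimax}, this proves \eqref{eq:zygmund}. It also allows us to use dominated convergence after dividing by $h^{1+p}$.

The measure of $\{\chi:f_\chi(\sigma+it)=0\}$ does not depend on $t$. Since $f_\chi$ has only countably many zeros, this measure is $0$ by Fubini's theorem. Hence Lemma~\ref{lem:local}~(d) applies to almost every $g_\chi$, and
\[\lim_{h\to0^+}\frac{\delta_h^m\Phi_f(\sigma)}{h^{1+p}}=\frac{c_{p,m}}{2r}\int_{\mathbb{T}^\infty}\sum_{\substack{|t|<r\\ f_\chi(\sigma+it)=0}}|f_\chi'(\sigma+it)|^p\,dm_\infty(\chi).\]
If we replace $(-r,r)$ by an arbitrary Borel set, then the last integral defines a translation invariant measure on $\mathbb{R}$. It is locally finite by Lemma~\ref{lem:local}~(d) and \eqref{eq:chimax}, so it equals $Z_p(f,\sigma)$ times Lebesgue measure. This proves \eqref{eq:singular}.

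To compute $c_{p,m}$, we test \eqref{eq:singular} on $f(s)=1-2^{1-s}$ at $\sigma=1$, where we have $Z_p(f,1)=(\log2)^{1+p}/(2\pi)$. Parseval's identity for $(1-z)^{p/2}$ gives
\[\Phi_f(1+h)=\sum_{k=0}^\infty\binom{p/2}{k}^24^{-kh},\qquad\text{so}\qquad\delta_h^m\Phi_f(1)=\sum_{k=1}^\infty\binom{p/2}{k}^2(4^{-kh}-1)^m.\]
We have $k^{p+2}\binom{p/2}{k}^2\to\Gamma(-p/2)^{-2}$ as $k\to\infty$, and each fixed term is $O(h^m)$. Comparison with a Riemann sum of step $h\log4$ therefore gives
\[\lim_{h\to0^+}\frac{\delta_h^m\Phi_f(1)}{h^{1+p}}=\frac{(\log4)^{1+p}}{\Gamma(-p/2)^2}\int_0^\infty\frac{(e^{-x}-1)^m}{x^{p+2}}\,dx.\]
Dividing by $Z_p(f,1)$, we obtain \eqref{eq:cpm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LP}]
The first assertion is part of Lemma~\ref{lem:vertical}. Since $\Phi_{f_\chi}=\Phi_f$, it gives $A_p(f_\chi,\kappa,T)\to-\Phi_f'(\kappa)$ for almost every $\chi$. Computing the same limit by \eqref{eq:ergodic}, we find that
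\[-\Phi_f'(\kappa)=p^2\int_{\mathbb{T}^\infty}\int_\kappa^\infty|f_\chi(\sigma)|^{p-2}|f_\chi'(\sigma)|^2\,d\sigma\,dm_\infty(\chi)\]
for every $\kappa>0$. Integration over $\kappa$ and Tonelli's theorem yield
\[\|f\|_{\mathscr{H}^p}^p-|a_1|^p=p^2\int_{\mathbb{T}^\infty}\int_0^\infty|f_\chi(\sigma)|^{p-2}|f_\chi'(\sigma)|^2\,\sigma\,d\sigma\,dm_\infty(\chi).\]
As in \cite[Section~4]{BKP}, we finish by applying \eqref{eq:ergodic} to the inner integral.
\end{proof}

For bounded functions, the same estimates extend \cite[Theorem~1.4]{BKP} to $p<1$.

\begin{theorem}
Fix $0<p<\infty$. If $f\not\equiv0$ is in $\mathscr{H}^\infty$, then
\[\frac1{2T}\int_{-T}^T|f(it)|^p\,dt=|a_1|^p+\frac{p^2}{2T}\int_0^\infty\int_{-T}^T|f(s)|^{p-2}|f'(s)|^2\,\sigma\,dtd\sigma+O\left(\frac1T\right).\]
\end{theorem}

\begin{proof}
We integrate \eqref{eq:green} over $0<\kappa<\infty$, using bounded convergence to the boundary values $f(it)$. It remains to bound $\int_0^\infty|\partial_tu(\sigma+i\tau)|\,\sigma\,d\sigma$ uniformly in $\tau$. For $\sigma\geq\gamma$ we use \eqref{eq:decay}. The range $(0,\gamma]$ is covered by the intervals $I$ from \eqref{eq:scale} with $\sigma_0=(23/25)^j\gamma$ for $j\geq0$. By \eqref{eq:horizontal}, each of them contributes at most $C\sigma_0\|f\|_{\mathscr{H}^\infty}^p$, and these bounds are summable.
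\end{proof}

\section{Proof of Theorem~\ref{thm:examples} and Theorem~\ref{thm:growth}}\label{sec:examples}
In each example, we first construct an analytic function $E$ with the desired behavior and then correct it to a Dirichlet series. The correction comes from discretizing a Mellin integral, a device used by Olsen and Saksman \cite{OS} and by Seip \cite{Seip}. We need to know that it has bounded means. Let $H^2(\mathbb{C}_\kappa)$ denote the classical Hardy space of a half-plane.

\begin{lemma}\label{lem:transfer}
There is $0<\varepsilon<1/4$, depending only on $p$, with the following property. If $E$ is analytic in $\mathbb{C}_0$ and belongs to $H^2(\mathbb{C}_\varepsilon)$, then there is an analytic function $g$ in $\mathbb{C}_0$ such that $f=E+g$ is in $\mathscr{D}$,
\[|g(s)|\leq C(1+|t|),\qquad\text{and}\qquad\sup_{\sigma>0}\sup_{T\geq1}M_{2p}(g,\sigma,T)<\infty.\]
\end{lemma}

\begin{proof}
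After a horizontal translation, we may assume that $E$ is in $H^2(\mathbb{C}_{1/2})$ and prove the estimates in $\mathbb{C}_{1/2-\varepsilon}$. By the Paley--Wiener theorem, there is $\psi$ in $L^2(1,\infty)$ such that $E(s)=\int_1^\infty\psi(x)x^{-s}\,dx$ in $\mathbb{C}_{1/2}$. Set
\[R(x)=\int_x^{\lfloor x\rfloor+1}\psi(y)\,dy,\qquad a_n=R(n),\qquad f(s)=\sum_{n=1}^\infty a_nn^{-s}.\]
Then $(a_n)$ is in $\ell^2$ and $R$ is in $L^2(1,\infty)$. The function $g=f-E$ is bounded in $\mathbb{C}_\kappa$ for every $\kappa>1/2$. Integration by parts on each interval $[n,n+1]$ with $n\geq N$ gives
\begin{equation}\label{eq:discrete}
g(s)=\sum_{n<N}a_nn^{-s}-\int_1^N\psi(x)x^{-s}\,dx+s\int_N^\infty R(x)x^{-s-1}\,dx
\end{equation}
for every positive integer $N$. Taking $N=1$, we see that $g$ extends analytically to $\mathbb{C}_0$ and satisfies $|g(s)|\leq C(1+|t|)$ there.

Now let $0<\sigma\leq1$ and $T\geq1$, and take $N=\lceil T\rceil$. We integrate the squared modulus of each term of \eqref{eq:discrete} over $|t|\leq T$. The first gives $O(T+N)$ by the mean value theorem for Dirichlet polynomials \cite{MV}. By Plancherel's theorem, the second and third give at most
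\[2\pi\int_1^N|\psi(x)|^2x\,dx=O(N)\qquad\text{and}\qquad4\pi T^2\int_N^\infty\frac{|R(x)|^2}x\,dx=O(T^2/N).\]
Hence $M_2(g,\sigma,T)$ is bounded for $\sigma>0$ and $T\geq1$.

Consider the square $Q=[\varepsilon,1/2+\varepsilon]\times[-1/4,1/4]$, whose size does not depend on $\varepsilon$. Choose $\varepsilon$ so small that the right edge of $Q$ has harmonic measure at least $1-1/p$ at every point of the segment $[1/2-\varepsilon,1/2+\varepsilon)$. The functions $V_\tau g$ are uniformly bounded on that edge, so the two-constants theorem \cite[Section~4.3]{Ransford} gives
\[|g(\sigma+i\tau)|^{2p}\leq C(1+\|V_\tau g\|_Q)^2\]
for $\sigma$ in this segment. The right-hand side has bounded averages over $|\tau|\leq T$, by Lemma~\ref{lem:admissible}~(a) with exponent $2$. This proves the second estimate. Should $f$ vanish identically, we add $1$ to both $f$ and $g$.
\end{proof}

We keep this $\varepsilon$ for the rest of the paper. Note that every sequence is admissible for $g$, by Lemma~\ref{lem:admissible}~(a). In the next proof, $E$ is a sum of peaks placed at lacunary heights. A similar arrangement of vertical translations is used in \cite[Section~4]{BK2}.

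\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Set $\kappa_0=\varepsilon/2$ and $G(s)=(1+s-\kappa_0)^{-1}$. Then $G$ is in $H^2(\mathbb{C}_\varepsilon)$ and $|G|\leq(1+\kappa_0)^{-1}$ in $\mathbb{C}_\varepsilon$. Furthermore, $|G|\leq2$ in $\mathbb{C}_0$, and $|G(s)|\leq1/2$ if $|t|\geq2$.

For (a), choose integers with $n_1=4$ and $n_{j+1}\geq4n_j2^{pn_j}$, and set
\[E(s)=\sum_{j=1}^\infty G(s-in_j)^{n_j}.\]
The series converges locally uniformly in $\mathbb{C}_0$ and in the norm of $H^2(\mathbb{C}_\varepsilon)$. Let $f=E+g$ be given by Lemma~\ref{lem:transfer}. We have $|E|\leq2^{n_j+2}$ for $|t|\leq n_j+2$, and $|E|\leq1$ for $n_j+2\leq|t|\leq n_{j+1}-2$. Hence $T_j=n_{j+1}/2$ is admissible for $E$, and therefore for $f$. By Theorem~\ref{thm:sequence}, the lower limit is finite for every $\kappa>0$.

If the upper limit were finite for some $\kappa<\kappa_0$, then every sequence would be admissible for $H_\kappa f$. But if $\kappa<\sigma<\kappa_0$, then $G(\sigma)>1$ and
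\[|f(\sigma+in_j)|\geq G(\sigma)^{n_j}-Cn_j,\]
which contradicts \eqref{eq:edge}.

For (b), choose an integer $\ell$ with $(1+\kappa_0)^\ell\geq2^{1+1/p}$, and set
\[E=\sum_{n=3}^\infty E_n,\qquad E_n(s)=b_nG(s-i2^n)^{\ell n},\qquad b_n^p=\frac{2^n}{\sqrt n}.\]
Then $|E_n|\leq2^{-n}$ for $|t-2^n|\geq2$, and the norm of $E_n$ in $H^2(\mathbb{C}_\varepsilon)$ is $O(2^{-n})$. Let $f=E+g$ be given by Lemma~\ref{lem:transfer}. Subharmonicity gives $|g(s)|^{2p}=O(1+|t|)$ for $\sigma\geq\kappa_0/2$, so
\begin{equation}\label{eq:peak}
f(s)=E_n(s)+O(2^{n/(2p)}),\qquad\sigma\geq\kappa_0/2,\quad|t-2^n|\leq4.
\end{equation}

We first show that the integral of $\Delta|f|^p$ over $\{\sigma>\kappa_0,\,|t|<T\}$ is $O(T)$. The part where $\sigma\geq\gamma$ is handled by \eqref{eq:decay}. By Lemma~\ref{lem:local}~(b), the integral over a square of side $2r$ is at most $C(p)\|f\|_D^p$, where $D$ is the concentric disc of radius $12r$. Outside the strips $|t-2^n|\leq3$, we use a grid of squares of a fixed small size. We have $|f|\leq1+|g|$ on the corresponding discs, so these squares contribute $O(T)$ by subharmonicity and the bound on the means of $g$.

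We cover the rectangle $[\kappa_0,\gamma]\times[2^n-3,2^n+3]$ by a grid of $O(n^2)$ squares in $\overline{\mathbb{C}_{\kappa_0}}$, whose side is a fixed small multiple of $1/n$. Since $|E_n'/E_n|\leq2\ell n$, the modulus of $E_n$ varies by a bounded factor on each corresponding disc. By \eqref{eq:peak}, the rectangle contributes at most
\[Cn^2\iint_{\mathbb{C}_{\kappa_0}}|E_n|^p\,dtd\sigma+Cn^22^{n/2}\leq Cn^2b_n^pn^{-3/2}+Cn^22^{n/2}\leq C2^n.\]
Summing over $2^n\leq T+3$, we conclude that $A_p(f,\kappa_0,T)$ is bounded for $T\geq1$.

On the rectangle given by $0<\sigma-\kappa_0<1/n$ and $|t-2^n|<n^{-1/2}$, the quantities $|E_n|$ and $|E_n'|/n$ are both comparable to $b_n$. By \eqref{eq:peak} and Cauchy's estimate, the same is true of $|f|$ and $|f'|/n$ for large $n$. The integral of $\Delta|f|^p$ over this rectangle is thus at least a constant times $b_n^p\sqrt n=2^n$. Taking the largest $n$ with $2^n+1\leq T$, we find $c>0$ such that for every $\kappa>\kappa_0$,
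\[A_p(f,\kappa_0,T)\geq A_p(f,\kappa,T)+c\]
for all sufficiently large $T$. The assertion now follows from Theorem~\ref{thm:liminf}.
\end{proof}

For the last example we need an entire function that is large only in a channel approaching a vertical line from one side. It is a variant of the classical entire functions that are bounded outside a half-strip.

\begin{lemma}\label{lem:channel}
Let $\omega\colon[0,\infty)\to[1,\infty)$ increase to infinity. There is an entire function $E$ such that
\begin{enumerate}
\item[(i)] $|E(s)|\leq C/(1+|s|)$ for $\sigma\geq\varepsilon$;
\item[(ii)] $E(\sigma+it)\to0$ as $|t|\to\infty$ for every fixed $\sigma$;
\item[(iii)] $\log^+\log^+|E(s)|\leq C(1+|t|)\,\omega(|t|)$;
\item[(iv)] there are $\sigma_t\to\varepsilon$ with $|E(\sigma_t+it)|\geq\exp(e^t)-C$ for all large $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the variable $z=x+iy=i(\varepsilon-s)$, so that $x=t$ and $y=\varepsilon-\sigma$. Choose numbers $x_k$ with $x_1\geq1$, $x_{k+1}\geq x_k+1$, and $\omega(x_k)\geq k$. For $|y|<\pi/2$, define
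\[\varphi(z)=z+\sum_{k=1}^\infty\log(1+e^{z-x_k}).\]
Each $e^{z-x_k}$ has positive real part, and at most $\min(x,\omega(x))$ of the $x_k$ lie in $[0,x]$. For $x\geq0$, it follows that
\[x\leq\mre\varphi(z)\leq C(1+x)\,\omega(x),\qquad|\varphi'(z)|\leq x+3,\qquad\mre\varphi'(z)\geq1.\]
In particular, $\mim\varphi$ is increasing in $y$, and it vanishes for $y=0$. For fixed $0<y\leq1$ it tends to infinity with $x$, since the imaginary part of each term of the series is positive and tends to $y$.

Choose $X\geq0$ such that $\mim\varphi(x+i)>3\pi$ for $x\geq X$, and consider the closed set
\[\Omega=\{z\,:\,x\geq X,\ 0<y<1,\ \pi\leq\mim\varphi(z)\leq3\pi\}.\]
We have $y\to0^+$ as $x\to\infty$ in $\Omega$, so $\Omega$ meets each line $y=\text{const}$ in a bounded set.

Let $\theta_1,\theta_2\colon\mathbb{R}\to[0,1]$ be smooth functions, where $\theta_1=0$ on $(-\infty,X]$ and $\theta_1=1$ on $[X+1,\infty)$, while $\theta_2$ is supported in $[\pi,3\pi]$ and equals $1$ on $[4\pi/3,8\pi/3]$. The function
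\[F(z)=\theta_1(x)\,\theta_2(\mim\varphi(z))\exp\big(e^{\varphi(z)}\big),\]
extended by $0$ outside $\Omega$, is smooth in the plane. If $x>X+1$ and $\overline\partial F(z)\neq0$, then $\cos(\mim\varphi(z))\leq-1/2$, and so $|\overline\partial F(z)|\leq C(x+3)\exp(-e^x/2)$. Hence $|\overline\partial F(z)|\leq Ce^{-|z|}$ everywhere. The convolution $W$ of $\overline\partial F$ with $1/(\pi z)$ is therefore continuous and $O(1/(1+|z|))$, and $\overline\partial W=\overline\partial F$ as distributions.

By Weyl's lemma, $E=F-W$ is entire. Properties (i)--(iii) follow from the shape of $\Omega$ and the upper bound for $\mre\varphi$. For (iv), we take the point of $\Omega$ where $x=t$ and $\mim\varphi=2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For (a), fix $\kappa>0$ and choose $b>0$ such that $\log|f(s)|\leq e^{b(1+|t|)}$ for $\sigma\geq\kappa$. Let $\kappa\leq\alpha<\beta$ with $\beta-\alpha<\pi/b$. For $T\geq1$, the function
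\[v_T(z)=\log\left(\frac1{2T}\int_{-T}^T|f(z+i\tau)|^p\,d\tau\right)-\log|1+z|\]
is subharmonic, since an integral of logarithmically subharmonic functions is logarithmically subharmonic. By assumption, $M_p^p(f,\alpha,T)$ and $M_p^p(f,\beta,T)$ are bounded by some $B$ for $T\geq1$. If $z=x+iy$ with $x=\alpha$ or $x=\beta$, then the average above is at most $B(1+|y|)$, so $v_T(z)\leq\log(2B)$.

Between these two lines we have $v_T(z)\leq pe^{b(1+T)}e^{b|y|}$. Since $b<\pi/(\beta-\alpha)$, the Phragm\'en--Lindel\"of principle \cite[Section~2.3]{Ransford} gives $v_T\leq\log(2B)$ in the whole strip. Thus $M_p^p(f,\sigma,T)\leq2B(1+\beta)$ for $\alpha\leq\sigma\leq\beta$ and $T\geq1$. Finitely many such intervals cover $[\kappa,\gamma]$, so condition (b) of Theorem~\ref{thm:HS} holds.

For (b), let $E$ be as in Lemma~\ref{lem:channel}. It belongs to $H^2(\mathbb{C}_\varepsilon)$ by (i), so Lemma~\ref{lem:transfer} provides $f=E+g$ in $\mathscr{D}$. The growth estimate follows from (iii). Fix $\sigma>0$ and write
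\[f-\Pi_Nf=(g-\Pi_Ng)+E-\Pi_NE.\]
The last two terms tend to $0$ along the line $\mre s=\sigma$. For $E$ this is (ii), and for $\Pi_NE$ it follows from (i) and Cauchy's estimates, since $\gamma>1>\varepsilon$. Every sequence is admissible for $g$, so \eqref{eq:taylor} shows that \eqref{eq:approx} holds for every sequence $(T_j)$. By Lemma~\ref{lem:means}, the mean $M_p^p(f,\sigma)$ exists and equals $\Phi_f(\sigma)$.

Suppose finally that $0<\kappa<\varepsilon$ and that $A_p(f,\kappa,T)$ does not tend to infinity. By Lemma~\ref{lem:admissible}~(b), some sequence $(T_j)$ is admissible for $H_\kappa f$. Then \eqref{eq:edge} gives $|f(\sigma_{T_j}+iT_j)|^p=o(T_j)$. This contradicts (iv), because $|g(s)|\leq C(1+|t|)$.
\end{proof}

\end{document}
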